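\documentclass{amsart}

\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Variable-wise log-concavity and integral convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\tableofcontents
}

\section{Introduction}

We study Laurent polynomials $p=\sum_{\alpha\in\Zbb^n}p_\alpha x^\alpha$
with nonnegative coefficients. From such a polynomial one obtains a
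Laurent polynomial in a single variable $x_i$ by removing each of the
other variables $x_j$ in one of two ways:

- take the coefficient of a given power of $x_j$,

- give $x_j$ a positive value.

\noindent
Following Leake and Mohammadi Yekta \cite{LMY}, we say that $p$ is
{\em variable-wise log-concave} (VLC) if all the polynomials
$\sum_k a_kx_i^k$ obtained in this way have log-concave coefficients.
This means that the sequence $(a_k)$ has no internal zeros and that
$a_k^2\geq a_{k-1}a_{k+1}$ for all $k$. This is the property needed to
run Gurvits' capacity method \cite{Gurvits}. The class contains the
Lorentzian and the denormalized Lorentzian polynomials. It is proved in
\cite{LMY} that it also contains the truncated generating series of
totally unimodular vector partition functions.

\medskip

The first purpose of this paper is to determine which finite sets
$S\subset\Zbb^n$ are supports of VLC polynomials. This problem is left
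open in \cite[Section 2.2]{LMY}. It is shown there that the condition
$S=\conv(S)\cap\Zbb^n$ is necessary, and that it is not sufficient: it
holds for $\{(0,0),(1,0),(2,1)\}$, which supports no VLC polynomial.

For $y\in\Rbb^n$ we put
$$
N(y)=\{\gamma\in\Zbb^n\ \vert\ |\gamma_i-y_i|<1 \hbox{ for all } i\}.
$$
A set $S\subset\Zbb^n$ is {\em integrally convex} if every
$y\in\conv(S)$ belongs to $\conv(S\cap N(y))$. This notion comes from
integer optimization \cite{FT,Murota}. Section \ref{subsec:supports}
contains the proof of the following

\medskip

{\bf Theorem A.}\quad {\em For a nonempty finite set $S\subset\Zbb^n$,
the following conditions are equivalent.

{\rm (a)} $S$ is the support of a VLC Laurent polynomial.

{\rm (b)} $S$ is integrally convex.

{\rm (c)} The Laurent polynomial
$$
\sum_{\alpha\in S}q^{\alpha_1^2+\cdots+\alpha_n^2}\,x^\alpha
$$
is VLC for every $q$ such that $0<q\leq 6^{-(n-1)/2}$.}

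\medskip

The corresponding result for Lorentzian polynomials is due to
Br\"and\'en and Huh \cite{BH}: their supports are exactly the M-convex
sets. Integrally convex sets form a much larger family. For instance,
every subset of $\{0,1\}^n$ is integrally convex.

\medskip

We deduce Theorem {\bf A} from a statement about the coefficients. Let
$\Fcal_n$ be the set of functions $\nu:\Zbb^n\to\Rbb\cup\{+\infty\}$
whose domain $\dom\nu=\{\nu<+\infty\}$ is finite. For $\nu\in\Fcal_n$
and $M\in\Rbb$ we write
$$
P_\nu=\sum_{\alpha\in\dom\nu}e^{-\nu(\alpha)}x^\alpha,
\qquad
\nu_M(\alpha)=\nu(\alpha)+M|\alpha|^2 .
$$
Integral convexity is also defined for functions (see Section
\ref{subsec:extensions}). For a nonempty finite set $S\subset\Zbb^n$,
let $R_i(S)$ be the number of values taken by the $i$th coordinate on
$S$, and let
$$
L(S)=\sum_{i=1}^n\log\big(2R_i(S)\big).
$$

\medskip

{\bf Theorem B.}\quad {\em Let $\nu\in\Fcal_n$ have nonempty domain $S$.

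{\rm (a)} If $\nu$ is integrally convex and $M\geq\frac{n-1}{2}\log 6$,
then $P_{\nu_M}$ is VLC.

{\rm (b)} If $P_\nu$ is VLC and $M\geq L(S)$, then $\nu_M$ is
integrally convex.}

\medskip

Part (b) is proved in Section \ref{sec:necessity} and part (a) in
Section \ref{sec:construction}. It follows that the tropical limits of
VLC polynomials are exactly the integrally convex functions (Theorem
\ref{theo:tropical}). For Lorentzian polynomials, the tropical limits
are the M-convex functions \cite{BH}.

The Gaussian factor cannot be omitted in either direction. In Section
\ref{sec:optimal} we show that $M$ must grow linearly with $n$, even
for supports contained in $B_n=\{0,1\}^{n-1}\times\{0,1,2\}$. Note that
$L(B_n)=(n-1)\log 4+\log 6$.

\medskip

{\bf Theorem C.}\quad {\em {\rm (a)} Let $n=511r+1$ with $r\geq 1$.
There is an integrally convex set $S\subset B_n$ such that every VLC
polynomial with support $S$ has two nonzero coefficients whose ratio is
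at least $2^r$. For this set, $\sum_{\alpha\in S}q^{|\alpha|^2}x^\alpha$
is VLC only if $q\leq 2^{-r}$.

{\rm (b)} For every $n\geq 2$ there is a VLC polynomial $P_\nu$ with
support in $B_n$ such that $\nu_M$ is integrally convex only if
$M\geq (n-1)\log 2$.}

\medskip

In Section \ref{sec:partition} we apply Theorem {\bf A} to vector
partition functions. We obtain a converse to the theorem of Leake and
Mohammadi Yekta: the VLC property characterizes totally unimodular
matrices.

\medskip

\begin{center}
{\bf Notations}
\end{center}

{\em We denote by $|\cdot|$ the Euclidean norm of $\Rbb^n$ and by
$\|\cdot\|_\infty$ the maximum norm. A probability vector on a set
$S\subset\Zbb^n$ is a finitely supported family
$t=(t_\alpha)_{\alpha\in S}$ of nonnegative numbers with sum $1$. Its
barycenter is $b(t)=\sum t_\alpha\alpha$ and its entropy is
$H(t)=-\sum t_\alpha\log t_\alpha$. We write
$\langle t,\nu\rangle=\sum t_\alpha\nu(\alpha)$. A minimum over the
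empty set is equal to $+\infty$.

A slice of $\nu\in\Fcal_n$ is a function obtained by fixing some of the
coordinates at integer values. It is clear from the definition that if
$P_\nu$ is VLC, then so is $P_{\nu'}$ for every slice $\nu'$ of $\nu$.}


\section{Integrally convex functions}\label{sec:IC}

In this section we collect the facts on integral convexity that we
need. They are known \cite{FT,MMTT}, and we include the short proofs.

\subsection{The two extensions}\label{subsec:extensions}

Let $\nu\in\Fcal_n$. For $y\in\Rbb^n$ we define
\begin{eqnarray*}
\overline{\nu}(y)&=&\min\{\langle t,\nu\rangle\ \vert\
t \hbox{ a probability vector on } \dom\nu,\ b(t)=y\},\\
\widetilde{\nu}(y)&=&\min\{\langle t,\nu\rangle\ \vert\
t \hbox{ a probability vector on } N(y)\cap\dom\nu,\ b(t)=y\}.
\end{eqnarray*}
We always have $\overline{\nu}\leq\widetilde{\nu}$. The function $\nu$
is {\em integrally convex} when $\overline{\nu}=\widetilde{\nu}$.

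The domain of an integrally convex function is an integrally convex
set. Conversely, if $S$ is a finite integrally convex set, the function
equal to $0$ on $S$ and to $+\infty$ elsewhere is integrally convex.

The convex hull of $N(y)$ is the box
$Q(y)=\prod_i[\lfloor y_i\rfloor,\lceil y_i\rceil]$, and we have
$N(z)\subset N(y)$ for every $z\in Q(y)$. Hence, if
$y=\lambda y'+(1-\lambda)y''$ with $y',y''\in Q(y)$ and $0<\lambda<1$,
then
\begin{equation}\label{eq:cell}
\widetilde{\nu}(y)\leq
\lambda\,\widetilde{\nu}(y')+(1-\lambda)\,\widetilde{\nu}(y'').
\end{equation}

\subsection{Midpoints}

For $\alpha,\beta\in\dom\nu$ and $d\in\Zbb^n$ we put
$$
\delta_\nu(\alpha,\beta)=\nu(\alpha)+\nu(\beta)
-2\,\widetilde{\nu}\Big(\frac{\alpha+\beta}{2}\Big),
\qquad
E(d)=\sum_{i=1}^n\lfloor d_i^2/2\rfloor .
$$
Here $\delta_\nu(\alpha,\beta)$ belongs to $\Rbb\cup\{-\infty\}$. Note
that $E(d)\geq 2$ when $\|d\|_\infty\geq 2$.

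\begin{lem}\label{lem:gauss}
Let $\alpha,\beta\in\Zbb^n$ and $y=\frac12(\alpha+\beta)$. For every
probability vector $s$ on $N(y)$ with barycenter $y$, we have
\begin{equation}\label{eq:variance}
|\alpha|^2+|\beta|^2-2\sum_\gamma s_\gamma|\gamma|^2=E(\alpha-\beta).
\end{equation}
Consequently, for $\alpha,\beta\in\dom\nu$,
\begin{equation}\label{eq:shift}
\delta_{\nu_M}(\alpha,\beta)=\delta_\nu(\alpha,\beta)+M\,E(\alpha-\beta).
\end{equation}
\end{lem}

{\em Proof.} Put $d=\alpha-\beta$, so that
$\alpha_i^2+\beta_i^2=2y_i^2+d_i^2/2$. On $N(y)$ we have $\gamma_i=y_i$
if $d_i$ is even, and $\gamma_i=y_i\pm\frac12$ if $d_i$ is odd. Since
$b(s)=y$, the sum $\sum_\gamma s_\gamma\gamma_i^2$ is equal to $y_i^2$
in the first case and to $y_i^2+\frac14$ in the second. This gives
(\ref{eq:variance}). Its right hand side does not depend on $s$, and
(\ref{eq:shift}) follows. $\Box$

\begin{lem}[\cite{FT,MMTT}]\label{lem:midpoint}
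A function $\nu\in\Fcal_n$ is integrally convex if and only if
$\delta_\nu(\alpha,\beta)\geq 0$ for all $\alpha,\beta\in\dom\nu$ such
that $\|\alpha-\beta\|_\infty\geq 2$.
\end{lem}

{\em Proof.} The condition is necessary, since
$2\overline{\nu}(\frac{\alpha+\beta}{2})\leq\nu(\alpha)+\nu(\beta)$.

Suppose that it holds, and let $y\in\conv(\dom\nu)$. Among the
probability vectors which realize $\overline{\nu}(y)$, choose one, say
$t$, for which $\sum t_\gamma|\gamma|^2$ is minimal. Assume that the
support of $t$ contains two points $\alpha,\beta$ with
$\|\alpha-\beta\|_\infty\geq 2$, and let $s$ realize
$\widetilde{\nu}(\frac{\alpha+\beta}{2})$. Remove a small mass
$\epsilon$ from $\alpha$ and from $\beta$, and add $2\epsilon s$. The
barycenter is unchanged and $\langle t,\nu\rangle$ does not increase.
By (\ref{eq:variance}), the sum $\sum t_\gamma|\gamma|^2$ decreases
strictly, which is a contradiction.

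So each coordinate takes either one value or two consecutive values on
the support of $t$. This support is then contained in $N(y)$, and
$\widetilde{\nu}(y)=\overline{\nu}(y)$. $\Box$

\begin{coro}\label{coro:stable}
Integral convexity is preserved by adding an affine function, by
multiplying by a positive number, and by taking a slice.
\end{coro}

{\em Proof.} The first two assertions are clear. For the last one,
observe that a coordinate on which $\alpha$ and $\beta$ agree is
constant on $N(\frac{\alpha+\beta}{2})$. Hence
$\delta_\nu(\alpha,\beta)$ can be computed in any slice containing
$\alpha$ and $\beta$, and Lemma \ref{lem:midpoint} applies. $\Box$


\section{Coefficients of a VLC polynomial}\label{sec:necessity}

In this section $P_\nu$ is a VLC polynomial with nonempty support $S$.
We will bound $\widetilde{\nu}-\overline{\nu}$ by eliminating the
variables one at a time. This is the scheme of the capacity method
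\cite{Gurvits,LMY}. We use it in its dual form, which allows us to
treat barycenters that are not lattice points.

\subsection{Elimination of one variable}

To a probability vector $t$ on $S$ we associate its free energy
$$
\Phi(t)=\langle t,\nu\rangle-H(t).
$$
The function $\Phi$ is continuous and convex. For a nonempty subset
$T\subset S$ and $\theta\in\Rbb^n$, put
$Z_T(\theta)=\sum_{\alpha\in T}e^{\theta\cdot\alpha-\nu(\alpha)}$. We
recall the Gibbs variational formula
\begin{equation}\label{eq:gibbs}
\log Z_T(\theta)=\max_s\big(\theta\cdot b(s)-\Phi(s)\big),
\end{equation}
where $s$ runs over the probability vectors on $T$. By the minimax
theorem, it implies that for every $y\in\Rbb^n$
\begin{equation}\label{eq:dual}
\min_{b(s)=y}\Phi(s)=
\sup_{\theta\in\Rbb^n}\big(\theta\cdot y-\log Z_T(\theta)\big).
\end{equation}
Both sides are equal to $+\infty$ when $y\notin\conv(T)$.

\begin{lem}\label{lem:slice}
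Let $t$ be a probability vector on $S$, with barycenter $y$. Suppose
that $y_i=k$ is an integer. Then there is a probability vector $s$ on
$\{\alpha\in S\,\vert\,\alpha_i=k\}$ such that $b(s)=y$ and
$$
\Phi(s)\leq\Phi(t)+\log R_i(S).
$$
\end{lem}

{\em Proof.} Put $S_j=\{\alpha\in S\,\vert\,\alpha_i=j\}$, and let
$\pi_j$ be the mass given to $S_j$ by $t$. When $\pi_j>0$, let $t^j$ be
the restriction of $t$ to $S_j$, divided by $\pi_j$. We have
$\sum_j\pi_j\,j=k$ and
$$
\sum_j\pi_j\Phi(t^j)=\Phi(t)+H(\pi)\leq\Phi(t)+\log R_i(S).
$$

Fix $\theta\in\Rbb^n$, and set $Z_{S_j}=0$ when $S_j$ is empty. Since
$P_\nu$ is VLC, the sequence $j\mapsto Z_{S_j}(\theta)$ is log-concave
and has no internal zeros. In particular $S_k$ is not empty. Jensen's
inequality and (\ref{eq:gibbs}) give
$$
\log Z_{S_k}(\theta)\ \geq\ \sum_j\pi_j\log Z_{S_j}(\theta)
\ \geq\ \theta\cdot y-\Phi(t)-\log R_i(S).
$$
This holds for all $\theta$, and we conclude by applying
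(\ref{eq:dual}) to $T=S_k$. $\Box$

\subsection{Localization in a unit cube}

\begin{prop}\label{prop:local}
For every probability vector $t$ on $S$ we have
$$
\widetilde{\nu}(b(t))\leq\Phi(t)+L(S).
$$
In particular $\widetilde{\nu}\leq\overline{\nu}+L(S)$ on $\conv(S)$.
\end{prop}

{\em Proof.} The second assertion follows from the first because
$H(t)\geq 0$. We prove the first by induction on $n$. It is an equality
when $n=0$. Let $n\geq 1$ and $y=b(t)$.

Suppose first that some coordinate $y_i=k$ is an integer. Let $s$ be
given by Lemma \ref{lem:slice}. The slice of $\nu$ at $\alpha_i=k$
defines a VLC polynomial in $n-1$ variables, and $N(y)$ is contained in
this slice. By the induction hypothesis,
\begin{equation}\label{eq:face}
\widetilde{\nu}(y)\ \leq\ \Phi(s)+\sum_{j\neq i}\log\big(2R_j(S)\big)
\ \leq\ \Phi(t)+L(S)-\log 2 .
\end{equation}

Suppose now that no coordinate of $y$ is an integer. Then $y$ is an
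interior point of the unit cube $Q(y)$. The two sets
$\{\alpha_1\leq\lfloor y_1\rfloor\}$ and
$\{\alpha_1\geq\lceil y_1\rceil\}$ both have positive mass for $t$. Let
$t^-$ and $t^+$ be the normalized restrictions of $t$ to these sets.
The vector $t$ belongs to the segment $[t^-,t^+]$, and the points
$b(t^\pm)$ are not interior to $Q(y)$. So we can find $t'$ and $t''$ on
this segment, one on each side of $t$, whose barycenters $y'$ and $y''$
lie on the boundary of $Q(y)$.

Write $t=\lambda t'+(1-\lambda)t''$. The entropy of a mixture satisfies
$H(t)\leq\lambda H(t')+(1-\lambda)H(t'')+\log 2$, and therefore
\begin{equation}\label{eq:split}
\lambda\Phi(t')+(1-\lambda)\Phi(t'')\leq\Phi(t)+\log 2 .
\end{equation}
Each of the points $y'$, $y''$ has an integer coordinate, so
(\ref{eq:face}) applies to $t'$ and to $t''$. Together with
(\ref{eq:cell}) and (\ref{eq:split}), this gives
$\widetilde{\nu}(y)\leq\Phi(t)+L(S)$. $\Box$

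\subsection{Proof of part (b) of Theorem B}

Let $\alpha,\beta\in S$ with $\|\alpha-\beta\|_\infty\geq 2$.
Proposition \ref{prop:local} gives $\delta_\nu(\alpha,\beta)\geq-2L(S)$.
Since $E(\alpha-\beta)\geq 2$, it follows from (\ref{eq:shift}) that
$\delta_{\nu_M}(\alpha,\beta)\geq 0$ when $M\geq L(S)$. By Lemma
\ref{lem:midpoint}, the function $\nu_M$ is integrally convex. $\Box$


\section{Construction of VLC polynomials}\label{sec:construction}

\subsection{The main estimate}

For $0<q<1$ we consider the series
$$
\Theta(q)=\sum_{d\in 2\Zbb}q^{d^2/2}
+2\sum_{d\in 1+2\Zbb}q^{(d^2-1)/2}
=5+2q^2+4q^4+2q^8+4q^{12}+\cdots
$$
All its exponents are even, and all its coefficients after the first
are at most $4$. Hence
\begin{equation}\label{eq:theta}
\Theta(q)\leq 5+\frac{4q^2}{1-q^2}<6
\qquad\hbox{when}\quad q^2\leq\frac16 .
\end{equation}

\begin{prop}\label{prop:main}
Let $\nu\in\Fcal_m$ be integrally convex, let $M>0$, and put
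$q=e^{-M}$. Define
$$
c_\alpha=e^{-\nu_M(\alpha)},\qquad a_k=\sum_{\alpha_m=k}c_\alpha .
$$
Then the sequence $(a_k)$ has no internal zeros, and for all $k$
$$
a_{k+1}a_{k-1}\ \leq\ q^2\,\Theta(q)^{m-1}\sum_{\gamma_m=k}c_\gamma^2
\ \leq\ q^2\,\Theta(q)^{m-1}\,a_k^2 .
$$
\end{prop}

{\em Proof.} Suppose that $a_j>0$ and $a_l>0$ with $j<k<l$. Then
$\conv(\dom\nu)$ contains a point $y$ with $y_m=k$. By integral
convexity the set $N(y)$ meets $\dom\nu$, and so $a_k>0$.

The product $a_{k+1}a_{k-1}$ is the sum of the terms $c_\alpha c_\beta$
over the pairs $\alpha,\beta\in\dom\nu$ with $\alpha_m=k+1$ and
$\beta_m=k-1$. For such a pair, put $y=\frac12(\alpha+\beta)$ and
$d=\alpha-\beta$. The number $\widetilde{\nu_M}(y)$ is an average of
values of $\nu_M$ on $N(y)$. So we can choose
$\gamma=\gamma(\alpha,\beta)\in N(y)$ such that
$\nu_M(\gamma)\leq\widetilde{\nu_M}(y)$, and this point satisfies
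$\gamma_m=k$. Since $\delta_\nu(\alpha,\beta)\geq 0$, equation
(\ref{eq:shift}) gives
$$
\nu_M(\alpha)+\nu_M(\beta)-2\nu_M(\gamma)\geq M\,E(d),
$$
that is,
\begin{equation}\label{eq:pair}
c_\alpha c_\beta\leq q^{E(d)}\,c_\gamma^2 .
\end{equation}

We now count the pairs $(\alpha,\beta)$ with given $\gamma$ and $d$.
Such a pair is determined by its midpoint $y$. We have $y_i=\gamma_i$
when $d_i$ is even, and $y_i=\gamma_i\pm\frac12$ when $d_i$ is odd.
There are therefore at most $2^{o(d)}$ such pairs, where $o(d)$ is the
number of odd coordinates of $d$. Summing (\ref{eq:pair}) over all
pairs, we get
$$
a_{k+1}a_{k-1}\leq
\Big(\sum_{d\in\Zbb^m,\ d_m=2}2^{o(d)}q^{E(d)}\Big)
\sum_{\gamma_m=k}c_\gamma^2 .
$$
The sum over $d$ is a product over the coordinates. The last coordinate
contributes $q^2$, and each of the others contributes $\Theta(q)$.
$\Box$

\subsection{Proof of part (a) of Theorem B}

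When $n=1$, an integrally convex function is a convex sequence on an
interval of $\Zbb$, and the statement is clear. Let $n\geq 2$ and
$q=e^{-M}$, so that $q^2\leq 6^{-(n-1)}\leq\frac16$.

Consider one of the polynomials in a single variable which occur in the
definition of the VLC property for $P_{\nu_M}$. Taking coefficients
replaces $\nu$ by one of its slices, up to an additive constant. Giving
positive values to variables amounts to adding a linear function to
this slice and then setting these variables equal to $1$. By Corollary
\ref{coro:stable}, the coefficients of our polynomial form, after a
permutation of the coordinates, a sequence $(a_k)$ as in Proposition
\ref{prop:main}, with $m\leq n$. By (\ref{eq:theta}) we have
$$
q^2\,\Theta(q)^{m-1}\leq 6^{-(n-1)}\,6^{m-1}\leq 1 .
$$
Hence $(a_k)$ is log-concave and has no internal zeros. $\Box$

\subsection{Supports and tropical limits}\label{subsec:supports}

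{\em Proof of Theorem} {\bf A}. It is clear that (c) implies (a). If
$S$ is the support of a VLC polynomial $P_\nu$, then by Theorem
{\bf B}(b) it is the domain of an integrally convex function. So (a)
implies (b). Finally (b) implies (c), by Theorem {\bf B}(a) applied to
the function equal to $0$ on $S$ and to $+\infty$ elsewhere. $\Box$

\medskip

For example, the set $S=\{(0,0),(1,0),(2,1)\}$ of the introduction is
not integrally convex: the point $y=(1,\frac12)$ belongs to $\conv(S)$,
while $S\cap N(y)=\{(1,0)\}$.

\begin{rem}
Fix a nonempty finite integrally convex set $S$. Let
$\Ical_S\subset\Rbb^S$ be the cone of integrally convex functions with
domain $S$, and let $\Vcal_S\subset\Rbb^S$ be the set of functions
$\nu$ for which $P_\nu$ is VLC. With $g(\alpha)=|\alpha|^2$, Theorem
{\bf B} says that
$$
\Ical_S+\frac{(n-1)\log 6}{2}\,g\ \subset\ \Vcal_S\ \subset\
\Ical_S-L(S)\,g .
$$
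In particular the Hausdorff distance between $\Vcal_S$ and $\Ical_S$ is
finite.
\end{rem}

We say that $\nu\in\Fcal_n$ is a {\em tropical limit} of VLC
polynomials if there are numbers $T_k\to+\infty$ and VLC polynomials
$p^{(k)}$, with supports in a fixed finite set, such that
$$
-\frac{1}{T_k}\log p^{(k)}_\alpha\longrightarrow\nu(\alpha)
\quad\hbox{in}\quad\Rbb\cup\{+\infty\},
\qquad\hbox{for all }\alpha\in\Zbb^n .
$$

\begin{theo}\label{theo:tropical}
A function $\nu\in\Fcal_n$ with nonempty domain is a tropical limit of
VLC polynomials if and only if it is integrally convex.
\end{theo}

{\em Proof.} If $\nu$ is integrally convex, so is $k\nu$ for $k\geq 1$.
By Theorem {\bf B}(a) we may take $T_k=k$ and $p^{(k)}=P_{(k\nu)_M}$,
with $M=\frac{n-1}{2}\log 6$.

Conversely, let $\nu$ be the limit of the functions
$\nu^k=-\frac{1}{T_k}\log p^{(k)}$, and let $B$ be a finite set
containing the supports of all the $p^{(k)}$. Take
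$\alpha,\beta\in\dom\nu$ and put $y=\frac12(\alpha+\beta)$. For large
$k$, Proposition \ref{prop:local} provides a probability vector $s^k$
on $N(y)\cap\dom\nu^k$ with barycenter $y$ such that
$$
2\langle s^k,\nu^k\rangle\leq
\nu^k(\alpha)+\nu^k(\beta)+\frac{2L(B)}{T_k}.
$$
Passing to a subsequence, we may assume that $s^k$ converges to a
vector $s$. The functions $\nu^k$ are uniformly bounded from below on
$N(y)$. Hence $s$ is supported on $\dom\nu$, and
$2\langle s,\nu\rangle\leq\nu(\alpha)+\nu(\beta)$. Thus
$\delta_\nu(\alpha,\beta)\geq 0$, and Lemma \ref{lem:midpoint} applies.
$\Box$


\section{The size of the Gaussian factor}\label{sec:optimal}

\subsection{Proof of part (a) of Theorem C}

Let $V=\Fbb_2^9$. We index the coordinates of $\Zbb^{511}$ by the
nonzero vectors of $V$, and we consider two subsets of
$\{0,1\}^{511}$:

- the set $Y$ of linear forms on $V$, viewed as vectors with entries
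$0$ and $1$ (this is the binary simplex code),

- the set $X$ of indicator vectors of the sets $V\setminus W$, where
$W$ is a subspace of $V$ of dimension $4$.

\noindent
The set $Y$ has $2^9$ elements. The graphs of the linear maps
$\Fbb_2^4\to\Fbb_2^5$ are distinct subspaces, so $X$ has at least
$2^{20}$ elements.

Let $W^\perp\subset Y$ be the set of linear forms which vanish on $W$.
At a vector $v\notin W$, exactly half of them take the value $1$. So if
$\xi\in X$ is the indicator vector of $V\setminus W$, then
$W^\perp\subset N(\xi/2)$, and the uniform probability vector on
$W^\perp$ has barycenter $\xi/2$.

For $n=511r+1$ we define
$$
S=\{0\}\ \cup\ \big(Y^r\times\{1\}\big)\ \cup\
\big(X^r\times\{2\}\big)\ \subset B_n .
$$
If two points of $S$ are at distance at least $2$ for the maximum norm,
then one is the origin and the other is of the form
$(\xi_1,\ldots,\xi_r,2)$. Their midpoint $y$ is the barycenter of the
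set $W_1^\perp\times\cdots\times W_r^\perp\times\{1\}$, which is
contained in $S\cap N(y)$. By Lemma \ref{lem:midpoint}, the set $S$ is
integrally convex.

Let $p$ be a VLC polynomial with support $S$, and let $c$ and $C$ be
its smallest and largest nonzero coefficients. Set
$x_1=\cdots=x_{n-1}=1$. The three coefficients of the resulting
polynomial in $x_n$ satisfy
$$
2^{20r}c^2\ \leq\ a_0a_2\ \leq\ a_1^2\ \leq\ 2^{18r}C^2 ,
$$
and so $C/c\geq 2^r$.

For $p=\sum_{\alpha\in S}q^{|\alpha|^2}x^\alpha$, we set instead
$x_1=\cdots=x_{n-1}=q^{-1}$. We get $a_0=1$, $a_1=2^{9r}q$ and
$a_2\geq 2^{20r}q^4$. The inequality $a_0a_2\leq a_1^2$ then forces
$q\leq 2^{-r}$. $\Box$

\subsection{Proof of part (b) of Theorem C}

Consider the polynomial
$$
P_\nu=1+x_n\prod_{i=1}^{n-1}\frac{1+x_i}{2}+x_n^2\prod_{i=1}^{n-1}x_i .
$$
It has degree $1$ in each of $x_1,\ldots,x_{n-1}$, so only the
conditions relative to $x_n$ have to be checked. If we take a
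coefficient in one of the other variables, then the first or the last
term disappears, and there is nothing to prove. If we give positive
values to all the other variables, log-concavity follows from
$(\frac{1+x_i}{2})^2\geq x_i$. Hence $P_\nu$ is VLC.

Take $\alpha=(1,\ldots,1,2)$ and $\beta=0$. We have
$\nu(\alpha)=\nu(\beta)=0$ and $E(\alpha-\beta)=2$. The function $\nu$
is equal to $(n-1)\log 2$ on $N(\frac{\alpha+\beta}{2})$. By
(\ref{eq:shift}),
$$
\delta_{\nu_M}(\alpha,\beta)=2M-2(n-1)\log 2 ,
$$
and this number is nonnegative when $\nu_M$ is integrally convex.
$\Box$

\begin{rem}
Theorem {\bf C} shows that the bound in Theorem {\bf B}{\rm (a)} has
the right order of growth in $n$. It shows the same for Theorem
{\bf B}{\rm (b)} when the numbers $R_i(S)$ are bounded. We do not know
whether $L(S)$ can be replaced in Theorem {\bf B}{\rm (b)} by a
quantity which depends only on $n$.
\end{rem}


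\section{Vector partition functions}\label{sec:partition}

Let $A$ be an $n\times m$ matrix with integer entries and columns
$A_1,\ldots,A_m$. For $k\in\Nbb^m$ we consider the Laurent polynomial
$$
P_{A,k}=\prod_{j=1}^m\ \sum_{l=0}^{k_j}x^{lA_j}.
$$
The coefficient of $x^\mu$ in $P_{A,k}$ is the number of integer
solutions of $Au=\mu$ such that $0\leq u\leq k$. Recall that $A$ is
{\em totally unimodular} if all its minors belong to $\{-1,0,1\}$.

\begin{theo}[{\cite[Section 3]{LMY}}]\label{theo:LMY}
If $A$ is totally unimodular, then $P_{A,k}$ is VLC for every
$k\in\Nbb^m$.
\end{theo}

Theorem {\bf A} shows that this result extends to no other matrix, even
if one is allowed to change the nonzero coefficients arbitrarily.

\begin{coro}
For an integer matrix $A$, the following conditions are equivalent.

{\rm (a)} $A$ is totally unimodular.

{\rm (b)} $P_{A,k}$ is VLC for every $k\in\Nbb^m$.

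{\rm (c)} For every $k\in\{0,1\}^m$, there is a VLC polynomial with the
same support as $P_{A,k}$.
\end{coro}

{\em Proof.} By Theorem \ref{theo:LMY}, we only have to show that (c)
implies (a). Suppose that (c) holds and that $A$ has a square submatrix
$A_{IJ}$, with rows $I$ and columns $J$, such that
$|\det A_{IJ}|\geq 2$. The lattice $A_{IJ}^{-1}\Zbb^I$ then contains
$\Zbb^J$ strictly. So there is a nonzero vector $u\in[0,1)^J$ such that
$A_{IJ}u$ has integer coordinates.

Let $k$ be the indicator vector of $J$. The support of $P_{A,k}$ is
$$
S=\Big\{\sum_{j\in J}\epsilon_jA_j\ \Big\vert\
\epsilon\in\{0,1\}^J\Big\},
$$
and it is integrally convex by Theorem {\bf A}. The point
$y=\sum_{j\in J}u_jA_j$ belongs to $\conv(S)$, so $N(y)$ contains a
point $\gamma=\sum_{j\in J}\epsilon_jA_j$ of $S$. The coordinates
$y_i$, $i\in I$, are integers, and therefore $\gamma_i=y_i$ for
$i\in I$. This means that $A_{IJ}\epsilon=A_{IJ}u$, hence $u=\epsilon$.
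This is impossible, since $u$ is a nonzero vector of $[0,1)^J$. $\Box$


\end{document}
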